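\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp grow-up threshold with a localized reaction]{Sharp threshold and grow-up rates for a quasilinear heat equation with a localized reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification into bounded and unbounded solutions for
$$
u_t=\Delta u^m+\mathds{1}_{B_L}(x)u^p,\qquad x\in\R^N,\ N\ge2,
$$
with $0<p\le\max\{1,m\}$. For $m<p\le1$, every ray of initial data contains exactly one threshold between decay and grow-up in the whole space. No symmetry is assumed. The threshold solution is bounded if and only if $p$ is below the Sobolev exponent $p_S$. For $p\ge p_S$ and radially nonincreasing data it grows up at a single point, with the rate $t^{1/(1+m)}$ when $p=p_S$. We also find the exact asymptotics above the threshold, and the exact logarithmic rate for $p<m$ in the plane.

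Keywords: Quasilinear diffusion, localized reaction, grow-up, threshold solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the large time behaviour in the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_t=\Delta u^m+a(x)u^p,\qquad & x\in\R^N,\ t>0,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $m,p>0$, $N\ge2$ and $a=\mathds{1}_{B_L}$. Throughout, $0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ is continuous and not identically zero. If $p<1$ we take $u_0>0$ on $\overline{B_L}$, as in \cite{FdP}, and $u$ is the maximal solution.

Solutions may blow up in finite time when $p>p_0=\max\{1,m\}$, and they are global when $p<p_0$, see \cite{FdP,Liang,Pinsky}. A global solution that is unbounded is said to \emph{grow up}. It has \emph{global grow-up} if $u(\cdot,t)\to\infty$ uniformly in compact sets. We write $f\sim g$ when $f/g$ lies between two positive constants, and we put $p_S=m(N+2)/(N-2)$, with $p_S=\infty$ if $N=2$.

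The range $p\le p_0$ was studied by Ferreira and de Pablo \cite{FdP}; they treat an interval and a half-line in \cite{FdP1,FdP2}. To our knowledge \cite{FdP} contains the best results for $N\ge2$. Its classification, \cite[Theorem 1.3]{FdP}, leaves open whether bounded solutions exist for $N=2$, $m<p\le1$. It also requires $u_0=O(|x|^{-(N-2)/m})$ when $p=m$ and $L=L^*$. Here $L^*=L^*(N)$, $N\ge3$, is the largest radius for which $\Delta h+ah=0$ has a positive solution. Our first result settles both points. The other cases are from \cite{FdP}.

\begin{teo}\label{teo-class}
Let $p\le p_0$.
\begin{itemize}
\item If $N=2$ and $p\le m$, every global solution is unbounded.
\item If $N\ge3$ and $p<m$, every solution is bounded.
\item If $N\ge3$ and $p=m$, a solution is global and bounded if and only if $L\le L^*$.
\item If $N\ge2$ and $m<p\le1$, there are both bounded and unbounded solutions.
\end{itemize}
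\end{teo}

Our main theorem describes all the solutions in the last range. For $N\ge3$ and $m<p<p_S$, let $W$ be the unique positive stationary solution that vanishes at infinity, see Lemma~\ref{lem-stat}.

\begin{teo}\label{teo-main}
Let $m<p\le1$ and let $u_\lambda$ be the solution with datum $\lambda u_0$. There exists $\lambda^*\in(0,\infty)$ such that, as $t\to\infty$:
\begin{enumerate}
\item If $\lambda<\lambda^*$, then $u_\lambda\to0$ uniformly in $\R^N$.
\item If $\lambda>\lambda^*$, then $u_\lambda$ has global grow-up.
\item The threshold solution $u=u_{\lambda^*}$ behaves as follows.
\begin{enumerate}
\item If $N=2$, then $u\to0$ uniformly.
\item If $N\ge3$ and $p<p_S$, then $u\to W$ uniformly.
\item If $p\ge p_S$, then $\|u(\cdot,t)\|_\infty\to\infty$, but $\liminf_{t\to\infty}u(x,t)<\infty$ for a.e.\ $x$. If $u_0$ is radially nonincreasing, then $u\to0$ uniformly in $\{|x|\ge r\}$ for every $r>0$.
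\end{enumerate}
\end{enumerate}
\end{teo}

In particular $\|u(\cdot,t)\|_\infty\to\infty$ for every unbounded solution in this range, which answers a question in \cite{FdP}. Moreover, all unbounded solutions have global grow-up if and only if $p<p_S$. In \cite[Theorem 1.4]{FdP} global grow-up is stated for radial solutions that tend to infinity at some radius $R\ge0$. For $p<p_S$ we remove both hypotheses. For $p\ge p_S$, part (3c) shows that the statement fails when $R=0$. Its proof uses stationary solutions of the Dirichlet problem in small balls, and these exist only if $p<p_S$.

We turn to the rates. For $m<1$, let $V$ be the unique positive solution of
\begin{equation}\label{eq-V}
\Delta V^m=\frac{V}{1-m}\quad\text{for }|x|>L,\qquad V\to\infty\quad\text{as }|x|\to L.
\end{equation}

\begin{teo}\label{teo-rates}
Let $m<p\le1$ and let $u$ have global grow-up. Then, locally uniformly in $B_L$,
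$$
t^{-\frac1{1-p}}u\to(1-p)^{\frac1{1-p}}\quad\text{if }p<1,\qquad e^{-t}u\to g\quad\text{if }p=1,
$$
where $g$ is a positive continuous function depending on $u_0$. In both cases $t^{-\frac1{1-m}}u\to V$ locally uniformly in $\{|x|>L\}$.
\end{teo}

These orders of growth, without the limits, are obtained in \cite{FdP} for $p<p_S$. Outside the ball that work also needs $m>(N-2)/N$ and a condition on the tail of $u_0$. For $N=2$ and $p<m$ the order of growth was known only for $m=1$, see \cite[Theorem 1.7]{FdP}.

\begin{teo}\label{teo-log}
If $N=2$ and $0<p<m$, then every solution satisfies
$$
\lim_{t\to\infty}\frac{u^{m-p}(x,t)}{\log t}=\frac{L^2}4
$$
uniformly in compact sets.
\end{teo}

The last result gives the speed of single point grow-up. A new exponent appears at $p=p_S$.

\begin{teo}\label{teo-thr}
Let $p_S\le p\le1$, let $u_0$ be radially nonincreasing and let $u=u_{\lambda^*}$. As $t\to\infty$:
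\begin{enumerate}
\item if $p=p_S$, then $u^{1+m}(0,t)/t\to C_*L^{-N}$, with $C_*=C_*(N,m)>0$ given by \eqref{eq-C};
\item if $p_S<p<1$, then $u(0,t)\sim t^{\frac1{1-p}}$;
\item if $p_S<p=1$, then $\log u(0,t)\sim t$.
\end{enumerate}
\end{teo}

We have not determined the constants in (2) and (3). For $p\ge p_S$ and general data, we do not know the rate or the points of concentration of the threshold solution.

Several of our tools are classical. We use the concavity method of \cite{LS}, and the rescaling argument of Giga \cite{Giga}, which is applied to localized reactions in \cite{FdP1}. The idea of obtaining unbounded threshold solutions from Pohozaev's identity is due to Ni, Sacks and Tavantzis \cite{NST}; see \cite{QS} for thresholds in superlinear problems. Related concentration phenomena for the semilinear and the pure fast diffusion equations are studied in \cite{GK,GP,JX}. The difficulty here is that no solution blows up when $p\le1$, so global existence carries no information. We work instead with a scale invariant bound, valid for every solution without global grow-up.

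Section~\ref{s2} collects basic facts and special solutions. In Section~\ref{s3} we characterize global grow-up through the energy and prove Theorem~\ref{teo-class}. Theorem~\ref{teo-main} is proved in Section~\ref{s4}, and the rates in Section~\ref{s5}.

\section{Preliminaries and special solutions}\label{s2}

We use the notation
$$
v=u^m,\quad \gamma=\frac pm,\quad q=\gamma+1,\quad \theta=p+m-\frac N2(p-m),\quad M(t)=\|u(\cdot,t)\|_\infty .
$$
Note that $\theta$ has the sign of $p_S-p$. We also put
$$
A=\int|\nabla v|^2,\qquad P=\int_{B_L}v^q,\qquad E=\frac A2-\frac Pq,\qquad J=\frac1{m+1}\int u^{m+1},
$$
$$
D=\frac{4m}{(m+1)^2}\int\big|\partial_tu^{\frac{m+1}2}\big|^2=m\int_{\{u>0\}} u^{m-1}u_t^2 .
$$

\subsection{Basic properties}
We rely on the following standard facts; see \cite{LS,Vazquez} for the general theory.

\emph{Comparison.} Sub- and supersolutions can be compared if $p\ge1$, or if one of them is positive on $\overline{B_L}$. The solution $u$ is the decreasing limit of the positive solutions with data $\max\{u_0,\eps\}$. Thus it lies above every subsolution, and it is radially nonincreasing if $u_0$ is. Comparison with flat solutions shows that, while $M>0$,
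\begin{equation}\label{flat}
t\mapsto t-\int_1^{M(t)}s^{-p}\,ds\quad\text{is nondecreasing}.
\end{equation}
So $M$ needs a time at least $k^{1-p}/2$ to go from $k/2$ to $k$. If $M$ reaches a level $k\ge2\|u_0\|_\infty$, let $t_k\ge k^{1-p}/2$ be the first time it does so. By the maximum principle outside the ball, $u(x_k,t_k)=k$ for some $x_k\in\overline{B_L}$. We call $(x_k,t_k)$ a \emph{record point}.

\emph{Compactness} \cite{DiB,Sacks}. Uniformly bounded nonnegative solutions of $w_t=\Delta w^m+f$, with $f$ uniformly bounded, are equicontinuous away from the parabolic boundary. Since $u(\cdot,t)$ is integrable, it follows that $u\to0$ as $|x|\to\infty$, locally uniformly in $t>0$.

\emph{Energy.} The energy $E(t)$ is finite for $t>0$, the function $J$ is locally absolutely continuous for $t\ge0$, and
\begin{equation}\label{energy}
E(t_2)+\int_{t_1}^{t_2}D\le E(t_1)\quad(0<t_1<t_2),\qquad J'=P-A=\Big(\frac q2-1\Big)A-qE .
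\end{equation}

\emph{Expansion of positivity} \cite[Chapter 4, Proposition 7.2]{DGV}. Let $0<m<1$ and $0<\delta\le1$. There are $\eta,c_0>0$, depending only on $N,m,\delta$, such that for all $k,r>0$,
\begin{equation}\label{expansion}
\begin{gathered}
|\{u(\cdot,t_0)\ge k\}\cap B_r(x_0)|\ge\delta|B_r|\\
\Longrightarrow\quad u(\cdot,t_0+c_0k^{1-m}r^2)\ge\eta k\ \text{ in }B_{2r}(x_0).
\end{gathered}
\end{equation}
This holds for the pure diffusion equation, and hence for $u$ by comparison. As a consequence, at each time $t>0$ either $u(\cdot,t)>0$ or $u(\cdot,t)\equiv0$, see \cite{MS}. If $N=2$ the second case does not occur, because the pure diffusion conserves mass.

We shall often use the rescaling
\begin{equation}\label{scale}
w(\xi,\tau)=k^{-1}u\big(x_0+k^{\frac{m-p}2}\xi,\ t_0+k^{1-p}\tau\big).
\end{equation}
It preserves the equation, except that the ball is translated and dilated. It multiplies $\int D\,dt$ by $k^{-\theta}$.

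\begin{lema}\label{lem-bump}
Assume that $u(x_0,t_0)=k>0$ and $u\le2k$ in $\R^N\times[t_0-k^{1-p}/6,t_0]$. There is $c=c(N,m,p)>0$ such that
$$
u\ge k/2\qquad\text{for }|x-x_0|\le ck^{\frac{m-p}2},\quad t_0-ck^{1-p}\le t\le t_0 .
$$
If $N\ge3$, then also $A(t)\ge ck^\theta$ at those times.
\end{lema}
\begin{proof}
Apply equicontinuity to \eqref{scale}, and then Sobolev's inequality to $v$.
\end{proof}

\subsection{Stationary solutions}
Let $p>m$ and $N\ge3$, and let $\Gamma$ be the Newtonian kernel. For small $\eps$, the function $(\eps(1+\Gamma*a))^{1/m}$ is a stationary supersolution. Therefore there are $\eps_0,C>0$ such that
\begin{equation}\label{stable}
M(t_0)\le\eps_0\quad\Longrightarrow\quad M(t)\le CM(t_0)\ \text{ for }t\ge t_0 .
\end{equation}

\begin{lema}\label{lem-stat}
Let $p>m$ and consider bounded solutions $U\ge0$ of $-\Delta U=aU^\gamma$ in $\R^N$, with $U\in L^{2N/(N-2)}$ if $N\ge3$. If $N=2$ or $p\ge p_S$, then $U\equiv0$. Otherwise there is exactly one nontrivial solution, $U=W^m$.
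\end{lema}
\begin{proof}
If $N=2$, a bounded superharmonic function is constant, so $U\equiv0$. Let $N\ge3$ and $U\not\equiv0$. Then $U=\Gamma*(aU^\gamma)>0$. Multiplying the equation by $U$ and by $x\cdot\nabla U$ gives
$$
\Big(\frac{N-2}2-\frac Nq\Big)\int_{B_L}U^q+\frac Lq\int_{\partial B_L}U^q=0,
$$
which forces $p<p_S$.

To prove radial symmetry we use moving planes in integral form, as in \cite{CLO}. For $s>0$ let $\Sigma_s=\{x_1>s\}$, and let $U_s,a_s$ be the reflections of $U,a$ across $\partial\Sigma_s$. In $\Sigma_s$ we have $a_s\ge a$, $a_s\not\equiv a$, and
$$
(U-U_s)(x)=\int_{\Sigma_s}G_s(x,y)\big[a(U^\gamma-U_s^\gamma)-(a_s-a)U_s^\gamma\big](y)\,dy,
$$
where $0<G_s(x,y)\le\Gamma(x-y)$ is the Green function of $\Sigma_s$. With $\Omega_s=\Sigma_s\cap B_L\cap\{U>U_s\}$, this yields
$$
\sup_{\Sigma_s}(U-U_s)_+\le C|\Omega_s|^{2/N}\sup_{\Sigma_s}(U-U_s)_+ .
$$
So $U\le U_s$ in $\Sigma_s$ whenever $|\Omega_s|$ is small, in particular for $s\ge L$. If this inequality holds for some $s>0$, it is strict by the integral formula, and then $|\Omega_{s'}|$ is small for $s'$ near $s$. The set of such $s$ is thus open and closed in $(0,\infty)$. Letting $s\to0$ in every direction, we see that $U$ is radial.

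There is exactly one positive radial solution vanishing at infinity when $m<p<p_S$. This is shown in the proof of \cite[Theorem 2.1]{FdP}, where it corresponds to the unique root of the function $F$.
\end{proof}

\subsection{Large solutions of the pure diffusion equation}\label{ss-large}
Let $m<1$. If $\Delta Z^m=Z/(1-m)$ in a domain $\Omega$, then $(t-t_0)^{1/(1-m)}Z$ solves $u_t=\Delta u^m$. This elliptic equation has a comparison principle and satisfies the Keller--Osserman bound $Z\le C\operatorname{dist}(x,\partial\Omega)^{-2/(1-m)}$, see \cite{Keller}.

Let $V_{\rho,n}$ be the solution in $\{\rho<|x|<n\}$ with values $n$ on the inner sphere and $0$ on the outer one. As $n\to\infty$ it increases to $V_\rho$, the minimal solution in $\{|x|>\rho\}$ that is infinite on $|x|=\rho$. Put $V=V_L$. By scaling,
$$
V_\rho(x)=(L/\rho)^{\frac2{1-m}}V(Lx/\rho).
$$
Any solution $Z$ in $\{|x|>L\}$ vanishes at infinity. Hence $Z\le V_\rho$ for every $\rho>L$, and so $Z\le V$. Thus $V$ is the maximal solution, and it is the only solution of \eqref{eq-V}.

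Let finally $Z_n>0$ be the minimal solution in $\{L<|x|<n\}$ that is infinite on both spheres. Then $Z_n\ge V$, and $Z_n\downarrow V$ by maximality.

\section{Bounded vs. unbounded solutions}\label{s3}

We begin with the line $p=m$.

\begin{teo}\label{teo-pm}
If $N\ge3$, $p=m$ and $L\le L^*$, then $u$ is global and
$$
M(t)\le\max\{2\|u_0\|_\infty,\ C(N,m)\|u_0\|_{m+1}\}.
$$
\end{teo}
\begin{proof}
By \cite[Theorem 2.1]{FdP} there is $h>0$ with $\Delta h+ah=0$. For compactly supported $\phi\in H^1$,
$$
\int(|\nabla\phi|^2-a\phi^2)=\int h^2|\nabla(\phi/h)|^2\ge0 .
$$
Taking $\phi=(v-\eps)_+$ and letting $\eps\to0$, we get $P\le A$. So $J$ is nonincreasing. At a record point, Lemma~\ref{lem-bump} gives $ck^{m+1}\le J(t_k)\le J(0)$.
\end{proof}

In the rest of this section and in the next one we assume $m<p\le1$. We first give a criterion for global grow-up that does not involve $p_S$.

\begin{lema}\label{lem-ign}
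There is $K=K(N,m,p)$ such that $u$ has global grow-up whenever, for some $t_0>0$, $k>0$ and $B_r(x_0)\subset B_L$,
$$
|\{u(\cdot,t_0)\ge k\}\cap B_r(x_0)|\ge\tfrac12|B_r|,\qquad k^{p-m}r^2\ge K .
$$
Moreover, every solution with global grow-up satisfies, locally uniformly in $B_L$,
\begin{equation}\label{lower}
\liminf_{t\to\infty}\frac{u(x,t)}{((1-p)t)^{\frac1{1-p}}}\ge1\quad\text{if }p<1,\qquad \liminf_{t\to\infty}e^{-t}u(x,t)>0\quad\text{if }p=1 .
\end{equation}
\end{lema}
\begin{proof}
Let $\phi=(1-|x-x_0|^2/r^2)_+^2$. This function is subharmonic near the boundary of its support, so $\Delta\phi\ge-\Lambda r^{-2}\phi^\gamma$ for some $\Lambda=\Lambda(N,\gamma)$. Since $\phi^{1/m}\le\phi^\gamma$, the function $\psi(t)\phi^{1/m}(x)$ is a subsolution for $t\ge t_1$ if
$$
\psi'=\psi^p-\Lambda r^{-2}\psi^m,\qquad \psi(t_1)^{p-m}r^2=2\Lambda .
$$
Take $K=2\Lambda\eta^{m-p}$, with $\eta$ given by \eqref{expansion} for $\delta=1/2$. Then $u$ lies above this subsolution at some time $t_1$. As $\psi\to\infty$, we get $u\to\infty$ uniformly in $B_{r/2}(x_0)$. By \eqref{expansion}, uniform divergence in a ball implies uniform divergence in the ball of double radius. This proves global grow-up.

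If $u$ has global grow-up, we can place the same subsolution below $u$ around all $x_0\in B_{L-r}$ at a common time. Then $u\ge\psi$ in $B_{L-r}$, and \eqref{lower} follows from the equation for $\psi$.
\end{proof}

The failure of this criterion implies a functional inequality. The proof is a truncation argument of the kind used for improved Sobolev inequalities, cf.\ \cite{Ledoux}.

\begin{lema}\label{lem-PA}
If $u$ does not have global grow-up, then $P(t)\le C(A(t)+1)$ for all $t>0$.
\end{lema}
\begin{proof}
Define $\kappa_0$ by $K\kappa_0^{1-\gamma}=L^2$. For $\kappa\ge\kappa_0$ put $r^2=K\kappa^{1-\gamma}$ and $f=\min\{(v-\kappa)_+,\kappa\}$. Take a maximal $r$-separated set $\{x_i\}$ in $\{|x|\le L-r\}$. The balls $B_{2r}(x_i)$ cover $B_L$ with bounded overlap. By Lemma~\ref{lem-ign}, $f$ vanishes on at least half of each $B_r(x_i)$. Poincar\'e's inequality in the balls $B_{2r}(x_i)$ then gives $\int_{B_L}f^2\le Cr^2\int|\nabla f|^2$, and so
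$$
\kappa^q\,|\{v\ge2\kappa\}\cap B_L|\le C\int_{\{\kappa<v<2\kappa\}}|\nabla v|^2 .
$$
Now sum over $\kappa=2^j\kappa_0$, $j\ge0$.
\end{proof}

\begin{teo}\label{teo-energy}
The solution has global grow-up if and only if $E(t_0)<0$ for some $t_0>0$. If it does not, then
\begin{equation}\label{mean}
\int_1^\infty D<\infty,\qquad \int_1^TA\le CT\quad\text{for }T\ge1 .
\end{equation}
\end{teo}
\begin{proof}
Suppose that $E\ge0$ for all times. Then $\int_1^\infty D\le E(1)$, so $\|u^{(m+1)/2}(\cdot,t)\|_2\le C\sqrt t$ and $J(t)\le Ct$ for $t\ge1$. This is incompatible with \eqref{lower}, so there is no global grow-up. Integrating the identity for $J'$ in \eqref{energy} completes \eqref{mean}.

Suppose now that $H=-E$ is positive at $t_0$, and hence afterwards. By the Cauchy--Schwarz inequality, $m(J')^2\le(m+1)JD$. Also $H$ is nondecreasing, with $H'\ge D$ a.e. So if $J'\ge bH$ for large $t$ and some $b>0$, then $H'/H\ge\sigma J'/J$, where $\sigma=mb/(m+1)$. This gives
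\begin{equation}\label{concav}
H\ge cJ^\sigma,\qquad J'\ge cJ^\sigma .
\end{equation}
By \eqref{energy} we can take $b=q$, which corresponds to $\sigma_0=(p+m)/(1+m)\le1$. In particular $J\to\infty$ and $H\to\infty$.

Assume that there is no global grow-up. Since $P\ge qH$, Lemma~\ref{lem-PA} gives $A\ge cH$ for large $t$. By \eqref{energy} we can now take any $b$ slightly larger than $q$, so \eqref{concav} holds with some $\sigma>\sigma_0$. If $p=1$, then $\sigma>1$ and $J$ blows up in finite time, which is impossible. If $p<1$, we choose $\sigma\in(\sigma_0,1)$ and obtain $H\ge ct^{\sigma/(1-\sigma)}$. But \eqref{flat} implies $H\le CM^{p+m}\le Ct^{\sigma_0/(1-\sigma_0)}$, a contradiction.
\end{proof}

Let $\mathcal S=\{0,W\}$ if $N\ge3$ and $p<p_S$, and $\mathcal S=\{0\}$ otherwise.

\begin{teo}\label{teo-conv}
Assume that $u$ does not have global grow-up. Then either $u(\cdot,t)$ converges uniformly to an element of $\mathcal S$, or $p\ge p_S$ and $M(t)\to\infty$.
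\end{teo}
\begin{proof}
By \eqref{mean}, any locally uniform limit of $u(x_j+\cdot,t_j+\cdot)$ with $t_j\to\infty$ is independent of time.

\textsc{Step 1: $N=2$.} Suppose that $u$ is unbounded, and rescale by \eqref{scale} at record points, with $-1/4\le\tau\le0$. Since $\theta>0$, the rescaled dissipation tends to zero. A subsequence therefore converges to a stationary function $w\le1$ with $w(0)=1$ and $-\Delta w^m=a_\infty w^p$. Here $a_\infty\ge0$, and $a_\infty=1$ on a half-plane because $x_k\in\overline{B_L}$. This is impossible, since $w^m$ is bounded and superharmonic, hence constant.

So $u$ is bounded, and $u\to0$ locally uniformly by Lemma~\ref{lem-stat}. Given $\eps>0$, we have $u<\eps$ in $B_{2L}$ for large $t$, and then $\int(u-\eps)_+$ is nonincreasing. If $u(x_j,t_j)\ge2\eps$ with $t_j\to\infty$, then $|x_j|\to\infty$. By Liouville's theorem a subsequence of $u(x_j+\cdot,t_j)$ converges to a constant not smaller than $2\eps$. This contradicts the integral bound, so $u\to0$ uniformly.

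\textsc{Step 2: $N\ge3$ and $\liminf M<\infty$.} Fix $M_0$ larger than $\liminf M$ and than $1+\max_{S\in\mathcal S}\|S\|_\infty$. Let $t_j\to\infty$ with $M(t_j)\le M_0$. On $[t_j,t_j+2]$ the solution is uniformly bounded by \eqref{flat}. So is $A=2E+2P/q$, and hence $\|v\|_{2N/(N-2)}$. By Lemma~\ref{lem-stat}, a subsequence of $u(\cdot,t_j+\cdot)$ converges locally uniformly to some $S\in\mathcal S$. If $|x_j|\to\infty$, any limit of $v(x_j+\cdot,t_j+\cdot)$ is harmonic and belongs to $L^{2N/(N-2)}$, so it is zero. The convergence to $S$ is thus uniform in $\R^N\times[1,2]$.

We have shown the following: given a small $\eps>0$, if $t$ is large and $M(t)\le M_0$, then $u$ stays within $\eps$ of one element of $\mathcal S$ on $[t+1,t+2]$. In particular $M(t+1)\le M_0$, and we can iterate. Consecutive intervals share an endpoint, so the element does not change. Hence $u$ converges.

\textsc{Step 3: $N\ge3$ and $p<p_S$.} It remains to exclude $M\to\infty$. Suppose this holds, and let $M\ge1$ for $t\ge t_0$. The function $g$ in \eqref{flat} is continuous and nondecreasing, with $g(t)\le t$. Call $t$ \emph{good} if $g(t)-g(s)\le4(t-s)$ for all $s\in[t_0,t]$. By the rising sun lemma, the times in $[t_0,T]$ that are not good have measure at most $(g(T)-g(t_0))/4\le T/4+C$.

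Let $t$ be large and good, and put $k=M(t)$. Then $t-t_0\ge k^{1-p}/2$, and $\int_k^{M(s)}z^{-p}dz\le3(t-s)$ for $s\in[t_0,t]$. Hence $M(s)\le2k$ when $0\le t-s\le k^{1-p}/6$. Lemma~\ref{lem-bump} gives $A(t)\ge cM(t)^\theta$. As $\theta>0$, we get $T^{-1}\int_1^TA\to\infty$, contrary to \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-class}]
The case $p=m$, $L\le L^*$ is Theorem~\ref{teo-pm}. The other cases with $p\le m$ are in \cite[Theorems 1.2 and 1.3]{FdP}. Let $m<p\le1$. Large data grow up by Lemma~\ref{lem-ign}. If $N\ge3$, small data give bounded solutions by \eqref{stable}.

If $N=2$, put $r=(m+1)/m$ and $s=rq/(q-2)>q$. By the H\"older and Gagliardo--Nirenberg inequalities,
$$
P\le C\|v\|_s^q\le CA\|v\|_r^{q-2}=CA\|u\|_{m+1}^{p-m}.
$$
So if $\|u_0\|_{m+1}$ is small, then $J'=P-A\le0$ for all times. There is no global grow-up, and $u\to0$ by Theorem~\ref{teo-conv}.
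\end{proof}

\section{The threshold and the grow-up set}\label{s4}

For $b>1$ the function $b\,u_\lambda(x,b^{m-1}t)$ solves the equation with $a$ replaced by $b^{m-p}a\le a$. Therefore
\begin{equation}\label{order}
u_{b\lambda}(x,t)\ge b\,u_\lambda(x,b^{m-1}t).
\end{equation}
When $p\ge p_S$ we use the margin $b>1$ to fit a whole family of translates of $u_\lambda$ below $u_{b\lambda}$. This requires control of the tails at a positive time. By \eqref{stable} an unbounded solution cannot vanish identically at any time, so it is positive for $t>0$.

\begin{lema}\label{lem-tail}
Let $p_S\le p\le1$ and let $u$ be positive for $t>0$. Then $v\sim|x|^{2-N}$ for $|x|\ge L$, $2\le t\le3$, and
\begin{equation}\label{ratio}
\lim_{\rho\downarrow1}\ \sup\Big\{\frac{u(\rho x+\xi,3)}{u(x,3)}:\ x\in\R^N,\ |\xi|\le(\rho-1)L\Big\}=1 .
\end{equation}
If $u$ is radially nonincreasing, then also $-v_r(r,3)\ge cr^{1-N}$ for large $r$.
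\end{lema}
\begin{proof}
Since $m\le(N-2)/(N+2)$, we have $\beta:=\frac12\big(\frac{N-2}m-N\big)\ge1$. This number satisfies
$$
s:=\beta+\frac1m=\frac{(\beta+1)N}{N-2}=\frac{N(1-m)}{2m}>\frac1m .
$$

The upper bound follows from a De Giorgi iteration. Let $h=|x|^{2-N}$ and take $\kappa$ so large that $\kappa h>v$ in $\overline{B_L}\times[1,3]$. Put
$$
\kappa_j=(2-2^{-j})\kappa,\qquad f_j=(v-\kappa_jh)_+,\qquad Y_j(t)=\int f_j^s .
$$
Where $f_{j+1}>0$ there is no reaction, $h$ is harmonic, and $v\le2^{j+2}f_j$. We test the equation with the compactly supported function $(f_{j+1}-\eps)_+^\beta$ and let $\eps\to0$. The primitive of $f_{j+1}^\beta$ with respect to $u$ lies between $0$ and $uf_{j+1}^\beta$, so
$$
c\int_t^3\!\!\int\big|\nabla f_{j+1}^{\frac{\beta+1}2}\big|^2\le\int(uf_{j+1}^\beta)(\cdot,t)\le2^{\frac{j+2}m}Y_j(t).
$$
By Sobolev's inequality, $\int_t^3Y_{j+1}^{(N-2)/N}\le C^{j+1}Y_j(t)$, with $C$ independent of $\kappa$. Starting from $\tau_0=1$, we can thus choose $\tau_{j+1}\in(\tau_j,\tau_j+2^{-j-1})$ with
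$$
Y_{j+1}(\tau_{j+1})\le\big((2C)^{j+1}Y_j(\tau_j)\big)^{\frac N{N-2}} .
$$
Since $v(\cdot,1)\in L^s$, we have $Y_0(1)\to0$ as $\kappa\to\infty$. For large $\kappa$ it follows that $C^jY_j(\tau_j)\to0$. As $\tau_j<2$, this gives $v\le2\kappa h$ for $2\le t\le3$.

For the lower bound, with $r=|x|$, consider
$$
(t-1)^{\frac1{1-m}}\big[\eps(r^{2-N}+r^{2-N-2\beta})\big]^{\frac1m}.
$$
The Laplacian of $r^{2-N-2\beta}$ is a positive multiple of $r^{-(N-2)/m}$. So for small $\eps$ this is a subsolution in $\{r>L\}\times(1,3]$, and it lies below $u$ on the parabolic boundary.

Now let $w_R(x,\tau)=R^{(N-2)/m}u(Rx,3+R^{-2\beta}\tau)$, for $R\ge1$ and $-1\le\tau\le0$. In $|x|>L/R$ these functions solve the pure diffusion equation and are uniformly comparable to $|x|^{-(N-2)/m}$. Their equicontinuity near $|x|=1$ gives \eqref{ratio} for large $|x|$. For bounded $x$ it follows from continuity and positivity.

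Finally, any sequence $w_R$ with $R\to\infty$ has a subsequence converging smoothly in $x\ne0$. In the radially nonincreasing case the limit is not constant, so its radial derivative is negative by the strong maximum principle. This gives the last assertion.
\end{proof}

\begin{teo}\label{teo-sharp}
Let $p_S\le p\le1$. If $u_\lambda$ is unbounded, then $u_{b\lambda}$ has global grow-up for every $b>1$.
\end{teo}
\begin{proof}
For $\rho>1$, $\kappa=\rho^{2/(p-m)}$ and $|\xi|\le(\rho-1)L$, put
$$
z_\xi(x,t)=\kappa\,u_\lambda(\rho x+\xi,\ 3+\kappa^{p-1}t).
$$
This function solves the equation with coefficient $a(\rho x+\xi)\le a(x)$, so it is a subsolution. By \eqref{ratio} and \eqref{order} we can fix $\rho$ so close to $1$ that, for all such $\xi$,
$$
z_\xi(\cdot,0)\le b\,u_\lambda(\cdot,3)\le u_{b\lambda}(\cdot,T),\qquad T=3b^{1-m}.
$$
Hence $u_{b\lambda}(x,T+t)\ge\sup_\xi z_\xi(x,t)$ for $t\ge0$.

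Let $(x_k,t_k)$ be a record point of $u_\lambda$, and choose $\xi=x_k-\rho x$. At time $T+\kappa^{1-p}(t_k-3)$ we get $u_{b\lambda}\ge k$ in the ball of centre $x_k/\rho$ and radius $(1-1/\rho)L$. This ball lies in $B_L$, and its radius does not depend on $k$. So Lemma~\ref{lem-ign} applies for large $k$.
\end{proof}

From now on we write
$$
\mu=\frac{2m}{p-m},\qquad \nu=N-2-2\mu,\qquad \omega=\frac{2(1-p)}{p-m}.
$$
The number $\nu$ has the sign of $p-p_S$.

\begin{teo}\label{teo-point}
Let $p_S\le p\le1$. Let $u$ be radially nonincreasing and unbounded, without global grow-up. Then for $t\ge3$,
\begin{equation}\label{radial}
v\le Cr^{-\mu}\quad\text{if }r\le L,\qquad v\le Cr^{2-N}\quad\text{if }r\ge L,
\end{equation}
and $u(r,t)\to0$ for every $r>0$.
\end{teo}
\begin{proof}
The first bound is Lemma~\ref{lem-ign} applied in $B_r(0)$. The second follows from Lemma~\ref{lem-tail} and comparison with $Cr^{2-N}$ in $r>L$.

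By \eqref{mean}, any limit $U$ of $v(\cdot,t_j)$ with $t_j\to\infty$ solves $-\Delta U=aU^\gamma$ for $r>0$. By \eqref{radial}, $U=cr^{2-N}$ for $r\ge L$. If $c=0$, then $U\equiv0$ by uniqueness for the ODE. Suppose that $c>0$. Then $y(s)=r^\mu U(r)$, $s=\log r$, is positive and bounded for $s\le\log L$, and
$$
y''+\nu y'-by+y^\gamma=0,\qquad b=\mu(\mu+\nu).
$$
The function $e=\frac12(y')^2-\frac b2y^2+\frac1qy^q$ is nonincreasing. At $s=\log L$ we have $y'=-(\mu+\nu)y$, so $e\ge e(\log L)>0$. At a critical point of $y$ this forces $y^{\gamma-1}>b$, and hence $y''<0$. Thus $y$ is monotone near $-\infty$ and tends to an equilibrium, with $y'\to0$ along a sequence. But $e\le0$ at both equilibria, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-main}]
Let $I$ be the set of $\lambda$ for which $u_\lambda$ has global grow-up. By \eqref{order}, $u_b(\cdot,b^{1-m}t)\ge b\,u_1(\cdot,t)$, and $u_1(\cdot,t)>0$ for small $t>0$. So $I\ne\emptyset$ by Lemma~\ref{lem-ign}. By comparison $I$ is a half-line, and $\lambda^*=\inf I>0$ by the proof of Theorem~\ref{teo-class}.

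If $\lambda_j\to\lambda$ monotonically, then $u_{\lambda_j}$ converges, uniformly in $x$ for each $t>0$, to a solution with datum $\lambda u_0$. If $\lambda_j\downarrow\lambda$, the limit is $u_\lambda$ by maximality. If $\lambda\in I$, the limit is again $u_\lambda$, since $u_\lambda$ is then positive and comparison applies. By Lemma~\ref{lem-ign}, $I$ is therefore open. This proves (2), and Theorem~\ref{teo-conv} applies to every $\lambda\le\lambda^*$. The case $N=2$ is complete.

Let $N\ge3$. If $u_{\lambda^*}\to0$, then \eqref{stable} would make $u_\lambda$ bounded for some $\lambda>\lambda^*$. So $u_{\lambda^*}$ does not tend to zero.

If $p<p_S$, we conclude that $u_{\lambda^*}\to W$. For $\lambda<\lambda^*$, the limit of $u_\lambda$ is at most $(\lambda/\lambda^*)W$ by \eqref{order}, so it is zero.

If $p\ge p_S$, we conclude that $\|u_{\lambda^*}(\cdot,t)\|_\infty\to\infty$. By \eqref{mean}, $u^m_{\lambda^*}$ is bounded in $L^{2N/(N-2)}$ along a sequence of times tending to infinity. Fatou's lemma and Theorem~\ref{teo-point} give the rest of (3c). For $\lambda<\lambda^*$, the solution $u_\lambda$ is bounded by Theorem~\ref{teo-sharp}, so it tends to zero.
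\end{proof}

\section{Grow-up rate}\label{s5}

\subsection{The case $m<p\le1$, above the threshold}

\begin{proof}[Proof of Theorem~\ref{teo-rates}]
For $p<1$, the limit inside the ball follows from \eqref{flat} and \eqref{lower}. For $p=1$, the function $w=e^{-t}u$ solves $w_\tau=\Delta w^m$ in $B_L$ in the variable $\tau=(1-e^{-(1-m)t})/(1-m)$, which ranges over a bounded interval. Since $w$ is bounded, it is uniformly continuous on compact subsets of $B_L$ up to the final time. So it has a continuous limit, which is positive by \eqref{lower}.

Outside the ball we use the functions of Subsection~\ref{ss-large}. Given $n$, comparison in the annulus gives $u\le(t+T)^{1/(1-m)}Z_n$ if $T$ is large. On the other hand, let $\rho<L$. Since $p>m$, \eqref{lower} shows that $t^{-1/(1-m)}u\to\infty$ on $|x|=\rho$. Hence $u\ge(t-T)^{1/(1-m)}V_{\rho,n}$ for $t\ge T$, if $T$ is large. We let $t\to\infty$, then $n\to\infty$, and finally $\rho\uparrow L$.
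\end{proof}

\subsection{The case $p<m$ in the plane}

\begin{proof}[Proof of Theorem~\ref{teo-log}]
For $0<\kappa\le1$ and $R>L$, put $s=|x|/R$ and
$$
h_\kappa(s)=\int_s^\infty(1-z^2)_+^\kappa\,\frac{dz}z,\qquad \Phi_R(x)=\frac{L^2}2\Big(h_\kappa(s)-h_1(|x|/L)\Big).
$$
The singularities at the origin cancel. The function $\Phi_R$ is $C^1$, radially nonincreasing and supported in $\overline{B_R}$, and it satisfies
$$
\Delta\Phi_R=-a+\frac{\kappa L^2}{R^2}(1-s^2)^{\kappa-1}\mathds{1}_{\{s<1\}},\qquad R\,\partial_R\Phi_R=\frac{L^2}2(1-s^2)_+^\kappa .
$$
On compact sets, $\Phi_R=\frac{L^2}2\log R+O(1)$ as $R\to\infty$. Fix $\eps\in(0,1/2)$, and recall that now $\gamma<1$.

\emph{Upper bound.} Take $\kappa=1$, $R=t^{1/2+\eps}$ and $b=\frac{L^2}2(\frac12+\eps)+2\eps$. Define
$$
z^m=g\,(\Phi_R+\eps\log t),\qquad g=(b\log t)^{\frac\gamma{1-\gamma}} .
$$
For large $t$ we have $\eps g\log t\le z^m\le bg\log t$, and so $z^p\le g$. Therefore
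$$
\Delta z^m+az^p\le L^2g\,t^{-1-2\eps}\le\frac{\eps g}{mt}\,z^{1-m}\le z_t ,
$$
because $z$ is comparable to a power of $\log t$. Since $z\to\infty$ uniformly, $u(\cdot,t)\le z(\cdot,t+T)$ for some $T$. This gives $u^{m-p}\le b\log(t+T)$.

\emph{Lower bound.} We may assume $u_0>0$ on $\overline{B_L}$. Indeed, if $p\ge1$ then $m>1$, and the pure diffusion makes $u$ positive there in finite time. Take $\kappa=\min\{1,1/m\}$, and for $\tau\ge1$ put
$$
R=R_0\tau^{\frac12-\eps},\qquad g=\Big(1-\frac{1-\delta}\tau\Big)\Big(\min_{\overline{B_L}}\Phi_R\Big)^{\frac\gamma{1-\gamma}},\qquad z^m=g\,\Phi_R .
$$
We fix $R_0>L$ close to $L$ and $\delta>0$ small, so that $z\le u_0$ at $\tau=1$. In $B_L$ we have $z^p\ge g$. Hence, for $s<1$,
$$
\Delta z^m+az^p\ge c\,\tau^{-1+2\eps}(1-s^2)^{\kappa-1}.
$$
Since $c\le\Phi_R/(1-s^2)^{\kappa+1}\le C(1+\log\tau)$, we also have
$$
z_\tau\le C\tau^{-1}(1+\log\tau)^C(1-s^2)^{\frac{\kappa+1}m-1}.
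$$
As $(\kappa+1)/m\ge\kappa$, the function $z$ is a subsolution if we set $\tau=1+\eta t$ with $\eta$ small. On compact sets, $z^{m-p}/\log t\to\frac{L^2}2(\frac12-\eps)$. Letting $\eps\to0$ ends the proof.
\end{proof}

\subsection{The threshold solution for $p>p_S$}

In this subsection and the next, $u$ is as in Theorem~\ref{teo-thr}. Thus $M(t)=u(0,t)\to\infty$ and $E\ge0$. By \eqref{radial}, for large $t$ and $0<\rho\le L$,
\begin{equation}\label{weight}
\sup_{r>0}r^2u^{1-m}\le CM^{1-p},\qquad \sup_{r\ge\rho}r^2u^{1-m}\le C\rho^{-\omega}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo-thr}, (2) and (3)]
The upper bounds follow from \eqref{flat}. For the lower bounds we estimate the energy from both sides.

Given $t$, let $k=2M(t)$ and let $t'$ be the first later time with $M(t')=k$. Then $t'-t\ge k^{1-p}/2$, and Lemma~\ref{lem-bump} gives
\begin{equation}\label{cost}
\int_t^{t'}AM^{p-1}\ge cM(t)^\theta .
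\end{equation}

For a.e.\ $t$ we have $u_t\in L^2$. The Pohozaev function
$$
\Pi(r)=r^N\Big(\frac{v_r^2}2+\frac{av^q}q\Big)+\frac Nq r^{N-1}vv_r
$$
jumps downwards at $r=L$, and elsewhere it satisfies
$$
\Pi'=r^{N-1}\Big[u_t\Big(rv_r+\frac Nqv\Big)-c_1v_r^2\Big],\qquad c_1=\frac{N-2}2-\frac Nq>0 .
$$
By Hardy's inequality $\Pi(r)/r$ is integrable on $(0,\infty)$. So $\Pi\to0$ along sequences tending to $0$ and to $\infty$. Integrating, and using the Cauchy--Schwarz and Hardy inequalities, we get
\begin{equation}\label{poho}
\int_{|x|>\rho}|\nabla v|^2\le C|\Pi(\rho)|+C\Big(DA\sup_{r\ge\rho}r^2u^{1-m}\Big)^{1/2}.
\end{equation}
Letting $\rho\to0$ gives $A\le CM^{1-p}D$. Together with \eqref{cost}, this yields
\begin{equation}\label{Elow}
E(t)\ge\int_t^\infty D\ge cM(t)^{-|\theta|}.
\end{equation}
If $p=1$, then $2E\le A\le CD\le-CE'$. So $E$ decays exponentially, and \eqref{Elow} proves (3).

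Let $p<1$ and $\rho\le L/2$. By \eqref{radial} and the mean value theorem, there is $\rho'\in(\rho,2\rho)$ with $|v_r(\rho')|\le C\rho^{-\mu-1}$. Hence $|\Pi(\rho')|\le C\rho^\nu$. We also have $\int_{B_{\rho'}}v^q\le C\rho^\nu$. Multiplying the equation by $v$ and using $v_r\le0$,
$$
\int_{B_{\rho'}}|\nabla v|^2\le\int_{B_{\rho'}}(v^q-vu_t)\le C\rho^\nu+C(DM^{1-p}\rho^\nu)^{1/2}.
$$
We add \eqref{poho} at $\rho'$, and use \eqref{weight} and $M^{1-p}\le Ct$. This gives
$$
A\le C\big(\rho^\nu+(tD\rho^\nu)^{1/2}+\rho^{-\omega}D\big).
$$
Choose $\rho^{-\omega}=\eps t$, and put $\alpha=\nu/\omega=|\theta|/(1-p)$. For large $t$ we obtain
$$
E\le C_\eps t^{-\alpha}+C\eps tD\le C_\eps t^{-\alpha}-C\eps tE' .
$$
If $C\eps\le1/(\alpha+1)$, then $(t^{\alpha+1}E)'$ is bounded above. Since $E$ is nonincreasing, we can integrate to get $E\le Ct^{-\alpha}$. Now \eqref{Elow} gives $M\ge ct^{1/(1-p)}$.
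\end{proof}

\subsection{The threshold solution for $p=p_S$}

Now $\mu=(N-2)/2$ and $\theta=0$. In the variables $s=\log r$, $y=r^\mu v$, the equation becomes
\begin{equation}\label{cyl}
F:=e^{-\omega s}(y^{1/m})_t=y_{ss}-\mu^2y+\mathds{1}_{\{s<\log L\}}\,y^\gamma .
\end{equation}
The positive radial solutions of $\Delta U+U^\gamma=0$ in $\R^N$ are
$$
U_\ell(r)=\ell^{-\mu}\Big(1+\frac{r^2}{N(N-2)\ell^2}\Big)^{-\mu}=r^{-\mu}Q(s-\log\ell),\qquad Q(s)=e^{\mu s}U_1(e^s).
$$
We define
\begin{equation}\label{eq-C}
\chi=e^{-\omega s}(Q^{1/m})',\qquad b=\int_\R\chi Q'\,ds>0,\qquad C_*=\frac{(N+\omega)(N(N-2))^N}{qb}.
\end{equation}
We first show that $y$ approaches a single translate of $Q$. Let $\ell(t)=M(t)^{-(p-m)/2}$, so that $v(0,t)=U_{\ell(t)}(0)$.

\begin{lema}\label{lem-bubble}
As $t\to\infty$, $y(\cdot+\log\ell(t),t)\to Q$ uniformly in $\R$.
\end{lema}
\begin{proof}
Extend $U_\ell$ from $B_L$ to a $C^1$ function $S_\ell$, equal to $c_1+c_2r^{2-N}$ for $r\ge L$. Then $S_\ell^{1/m}$ is a stationary solution. A direct computation shows that $c_1,c_2>0$ and that both tend to zero with $\ell$. In particular $v-S_\ell<0$ for large $r$, uniformly in $t\ge3$. By intersection comparison \cite{Galaktionov,Matano}, the number $n_\ell(t)$ of sign changes of $v(\cdot,t)-S_\ell$ is nonincreasing.

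For small $\ell$ we have $n_\ell(3)=2$. Indeed, a zero in $[0,L]$ lies at $r\sim\ell^{1/2}$, where $-S_\ell'\sim\ell^{-1/2}$ while $v_r(\cdot,3)$ is bounded. So there is exactly one. A zero with $r>L$ lies at large $r$, where $(v-S_\ell)_r<0$ by Lemma~\ref{lem-tail}. Again there is exactly one.

If $v(0,t)>S_\ell(0)$, then $n_\ell(t)$ is odd, so it equals $1$. If at a later time $v(0,\cdot)<S_\ell(0)$, then $n_\ell=0$ and $v\le S_\ell$ from then on, which is impossible. Hence $M$ is nondecreasing for large $t$.

We can thus apply \eqref{scale} at $(0,t)$ with $k=M(t)$, obtaining $w\le1$ for $-1/4\le\tau\le0$. The rescaled dissipation is at most $\int_{t/2}^\infty D\to0$. Every limit is therefore stationary and radial, with value $1$ at the origin. So $w^m\to U_1$, which is the assertion on compact sets.

It remains to control the tails. On the left, $y(s+\log\ell(t),t)\le e^{\mu s}$. On the right, fix $r_0$ with $U_1(r_0)<U_2(r_0)$. For large $t$, the function $v-S_{2\ell(t)}$ changes sign once, is positive at $0$ and is negative at $r_0\ell(t)$. Hence $v\le U_{2\ell(t)}$ for $r_0\ell(t)\le r\le L$. Finally, for $r\ge L$ we have $y\le\min\{r^\mu v(L,t),Cr^{-\mu}\}$, which tends to zero uniformly.
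\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-thr}, (1)]
We follow the position of the translate by a modulation argument. All norms refer to $s\in\R$. By \eqref{weight},
\begin{equation}\label{F}
\|F\|_2^2=C\int_{\R^N}r^2u_t^2\,dx\le CM^{1-p}D=C\ell^{-\omega}D .
\end{equation}
Since $y$ decays exponentially at both ends, $y(\cdot,t)\in H^2(\R)$ for a.e.\ $t$.

\textsc{Step 1: choice of the position.} Define
$$
G(\sigma,t)=\int_\R e^{-\omega s}\big(y^{1/m}(s+\sigma,t)-Q^{1/m}(s)\big)Q'(s)\,ds .
$$
We have $y(s+\log\ell,t)\le\min\{C,e^{\mu s}\}$ and $\mu/m-\omega=\mu\gamma$. By Lemma~\ref{lem-bubble} and dominated convergence, $G(\log\ell(t)+\cdot,t)$ converges in $C^1[-1,1]$. (To differentiate in $\sigma$, first change variables so that $\sigma$ appears only in the weight.) The limit vanishes at $0$ and has derivative $b$ there. So for large $t$ there is a root $\sigma(t)=\log\ell(t)+o(1)$ of $G(\cdot,t)$, unique near $\log\ell(t)$. Since $G_t=e^{\omega\sigma}\int F(s+\sigma)Q'(s)\,ds$, this root is locally absolutely continuous, and
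\begin{equation}\label{mod}
(b+o(1))\,\sigma'=-e^{\omega\sigma}\int_\R F(s+\sigma,t)Q'(s)\,ds .
\end{equation}

\textsc{Step 2: the remainder.} Let $\phi=y(\cdot+\sigma,t)-Q$, so that $\|\phi\|_\infty\to0$. The condition $G=0$ reads $\int\phi\tilde\chi=0$, where $\tilde\chi\to\chi$ in $L^2$ by the same domination. Thus $\int\phi\chi=o(\|\phi\|_2)$.

The operator $\mathcal L=\partial_s^2-\mu^2+\gamma Q^{\gamma-1}$ is Fredholm from $H^2$ to $L^2$. Its kernel is spanned by $Q'$, by a Wronskian argument. As $\int\chi Q'\ne0$,
$$
\|\phi\|_{H^2}\le C\Big(\|\mathcal L\phi\|_2+\Big|\int\phi\chi\Big|\Big).
$$
By \eqref{cyl},
$$
\mathcal L\phi=F(\cdot+\sigma)-\big((Q+\phi)^\gamma-Q^\gamma-\gamma Q^{\gamma-1}\phi\big)+\mathds{1}_{\{s>\log L-\sigma\}}(Q+\phi)^\gamma .
$$
The last two terms have $L^2$ norm at most $Ce^{\mu\gamma\sigma}+o(\|\phi\|_2)$. Since $2\mu\gamma=N+2$, we conclude that
\begin{equation}\label{rem}
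\|\phi\|_{H^2}^2\le C\big(\|F\|_2^2+e^{(N+2)\sigma}\big).
\end{equation}

\textsc{Step 3: the equation for $\sigma$.} Multiplying \eqref{cyl} by $y_s$ gives $\int Fy_s=y^q(\log L,t)/q$. Moreover $|(Q+\phi)^q-Q^q|\le C(Q^{2\gamma}+\phi^2)$. Using this at $s=\log L-\sigma$, together with \eqref{rem}, we get
$$
\int_\R F(s+\sigma)Q'(s)\,ds=\frac1qQ^q(\log L-\sigma)+O\big(\|F\|_2^2+e^{(N+2)\sigma}\big).
$$
As $\sigma\to-\infty$, $Q^q(\log L-\sigma)=(1+o(1))(N(N-2)/L)^Ne^{N\sigma}$. So \eqref{mod} and \eqref{F} give
$$
\sigma'=-\Big(\frac{C_*L^{-N}}{N+\omega}+o(1)\Big)e^{(N+\omega)\sigma}+d(t),\qquad |d|\le CD .
$$
By \eqref{mean}, $d$ is integrable. Then $\tilde\sigma=\sigma+\int_t^\infty d$ satisfies $\tilde\sigma=\log\ell+o(1)$ and
$$
\big(e^{-(N+\omega)\tilde\sigma}\big)'=C_*L^{-N}+o(1).
$$
Since $\ell^{-(N+\omega)}=M^{1+m}$, we conclude that $M^{1+m}(t)/t\to C_*L^{-N}$.
\end{proof}

\end{document}
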